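\documentclass[oneside,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\CLS}{C_{\mathrm{LS}}}
\newcommand{\Ent}{\operatorname{Ent}}

\title[Non-reversible systems with a stationary Gibbs measure]{Ergodicity and the absence of time-translation symmetry breaking in non-reversible particle systems with a stationary Gibbs measure}
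\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K\"oppl showed that a short-range interacting particle system on $\Z$ or $\Z^2$ with positive rates and a stationary product measure has no time-periodic orbits. Marcovici and Taati then proved exponential ergodicity in every dimension for rates of finite range. We remove both the product structure and the finite range. If a stationary measure satisfies a uniform logarithmic Sobolev inequality, as product measures and high-temperature Gibbs measures do, then the system is exponentially ergodic in every dimension and for all summable interactions. In dimensions one and two we also prove a Mermin--Wagner theorem for time translations, valid at all temperatures. If one short-range Gibbs measure is stationary, then so is every Gibbs measure of the same specification, and no periodic orbit oscillates on a positive density of sites. Neither theorem assumes reversible or translation-invariant rates.
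\end{abstract}

\maketitle

\section{Introduction}

This article is about the long-time behaviour of Markov processes on $\Omega=\{1,\dots,q\}^{\Z^d}$ with generator
\[
\LL g(\eta)=\sum_{x\in\Z^d}\sum_{j=1}^q c_x(\eta,j)\big[g(\eta^{x,j})-g(\eta)\big],
\]
where $\eta^{x,j}$ is obtained from $\eta$ by setting the spin at $x$ to $j$, and all rates are positive. Although the rates do not change with time, the law of the process may keep oscillating. One speaks of \emph{time-translation symmetry breaking} if $t\mapsto\nu P_t$ is periodic and non-constant for some initial law $\nu$, where $(P_t)_{t\ge0}$ is the semigroup.

Such orbits were constructed for $d\ge3$ by Jahnel and K\"ulske \cite{JK14}, and for $d=1,2$ with long-range interactions by Jahnel and K\"oppl \cite{JK25b}. It is conjectured that short-range systems in $d=1,2$ have none, see \cite{GMSB93,Kop26}. This is known for finite-range systems in $d=1$ \cite{Mou95,RV96}. It is also known for reversible systems in $d=1,2$ by \cite{JK25a}, which builds on the work of Holley and Stroock \cite{HS77}.

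Without reversibility, the results in $d\ge2$ mostly concern systems with a stationary \emph{product} measure $\mu$. Extending \cite{Ram02}, K\"oppl \cite{Kop26} proved for $d=1,2$ that $\mu$ is then the only periodic or stationary measure, provided that the dependence of the rates on distant spins has a finite first moment. The strongest result we know of is due to Marcovici and Taati \cite{MT26}, who proved exponential convergence to $\mu$ in every dimension for rates of finite range. They note that their argument does not need translation invariance, and they expect that sufficiently weak long-range dependence can be allowed. They also ask whether a system with a stationary \emph{Gibbs} measure must converge to the set of Gibbs measures of the same specification \cite[Question~1]{MT26}.

For non-reversible systems with a stationary Gibbs measure, the available results concern translation-invariant laws \cite{Kun84,JK23}. They confine translation-invariant periodic orbits to the set of Gibbs measures, but they do not prevent motion inside that set. For this reason \cite[Section~3.1]{Kop26} proposes to show that two-dimensional models have finitely many translation-invariant extremal Gibbs measures, which is stated there as an open problem.

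We prove two theorems. Theorem~\ref{thm:ergodic} gives exponential ergodicity in every dimension when the stationary measure satisfies a uniform logarithmic Sobolev inequality. The interactions only have to be summable, which for translation-invariant rates is just Liggett's condition for the existence of the process. This contains the main theorem of \cite{Kop26} and the continuous-time theorem of \cite{MT26}. It also answers the question of \cite{MT26} for particle systems in the strong mixing regime. Theorem~\ref{thm:MW} concerns $d=1,2$ and makes no mixing assumption. It shows that the dynamics fixes every Gibbs measure, however many there are. This excludes translation-invariant periodic orbits, and more generally all orbits that oscillate on a positive density of sites.

\subsection*{Organisation of the manuscript}
Section~\ref{sec:setting} contains the assumptions and the results, and Section~\ref{sec:outlook} describes what remains open. Section~\ref{sec:strategy} states the three propositions behind the theorems and says where their ingredients come from. The proofs are in Sections~\ref{sec:ergodic} and~\ref{sec:MW}.

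\section{Setting and main results}\label{sec:setting}

Fix $q\ge2$, give $\Omega$ the product topology, and let $\calM_1(\Omega)$ be its set of Borel probability measures. We write $\Lambda\Subset\Z^d$ for finite subsets, $\calF_\Lambda$ for the sigma-algebra generated by the spins in $\Lambda$, and $\nu(\eta_\Lambda)$ for the probability of agreeing with $\eta$ on $\Lambda$. Let $\Lambda_n=[-n,n]^d\cap\Z^d$. For a function $g$ on $\Omega$, let $\norm g$ be its supremum norm, let $g_x(\eta)=g((\eta_{x+y})_{y\in\Z^d})$ be its translate, and put
\[
\nabla_{x,j}g(\eta)=g(\eta^{x,j})-g(\eta),\qquad \delta_xg=\max_j\norm{\nabla_{x,j}g}.
\]
Changing one spin at a time shows that, for continuous $g$,
\begin{equation}\label{eq:osc}
\abs{g(\eta)-g(\omega)}\le\sum_{y\notin\Lambda}\delta_yg\qquad\text{whenever }\eta_\Lambda=\omega_\Lambda .
\end{equation}
The same bound therefore holds for $\abs{\nu(g)-\rho(g)}$ if $\nu,\rho\in\calM_1(\Omega)$ agree on $\calF_\Lambda$.

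\subsection{Interacting particle systems}
Write $\LL=\sum_x\LL_x$ with $\LL_xg=\sum_jc_x(\cdot,j)\nabla_{x,j}g$, and set the irrelevant rates $c_x(\eta,\eta_x)$ to zero. The range of the dynamics is described by $J(0)=0$ and
\[
J(z)=\sup_{x,y\colon y-x=\pm z}\ \sum_j\delta_yc_x(\cdot,j),\qquad z\ne0 .
\]

\noindent\textbf{Conditions for the rates.} The following are assumed throughout.
\begin{itemize}
\item[\textbf{(R1)}] $\bar\cc:=\sup_x\sum_j\norm{c_x(\cdot,j)}<\infty$.
\item[\textbf{(R2)}] Each $c_x(\cdot,j)$ is continuous.
\item[\textbf{(R3)}] There is $\cc>0$ such that $c_x(\eta,j)\ge\cc$ whenever $j\ne\eta_x$.
\item[\textbf{(R4$'$)}] $\sum_zJ(z)\le M$ for some $M\in(0,\infty)$.
\end{itemize}
The first three conditions are those of \cite{Kop26}. The fourth replaces the condition (R4) of that paper, which is $\sum_z\abs zJ(z)<\infty$.\footnote{In \cite{Kop26}, (R4) is written for the total rate at a site, but the proof applies it to each $c_x(\cdot,j)$, and we read it in that way. For $q=2$ the two readings coincide.} For translation-invariant rates, (R4$'$) is exactly Liggett's condition, called (L2) in \cite{Kop26}.

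By \cite[Chapter~I]{Lig05}, $\LL$ generates a Feller semigroup $(P_t)_{t\ge0}$. The space $D(\Omega)$ of continuous $g$ with $\sum_x\delta_xg<\infty$ is a core, and so is the space of local functions. We write $\nu_t=\nu P_t$.

\subsection{Relative entropy loss}
Suppose that $\mu$ charges all cylinders. For $\Lambda\Subset\Z^d$ let $f(\eta)=\nu(\eta_\Lambda)/\mu(\eta_\Lambda)$. The relative entropy in $\Lambda$ and the dissipation at $x\in\Lambda$ are
\[
h_\Lambda(\nu|\mu)=\mu(f\log f),\qquad
\alpha_\Lambda(x,\nu|\mu)=\sum_j\mu\big((\nabla_{x,j}\sqrt f)^2\big).
\]
Recall that $h_\Lambda$ increases with $\Lambda$. If $\nu$ also charges all cylinders, we define the \emph{flux} into $\Lambda$ by
\begin{equation}\label{eq:fluxdef}
\Phi_\Lambda(\nu|\mu)=\sum_{x\in\Lambda}\sum_j\nu(a_{x,j}^2),\qquad
a_{x,j}=\nu\big(c_x(\cdot,j)\,|\,\calF_\Lambda\big)-\mu\big(c_x(\cdot,j)\,|\,\calF_\Lambda\big).
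\end{equation}
As usual, $\Ent_\rho(F)=\rho(F\log F)-\rho(F)\log\rho(F)$.

\subsection{Time-stationary measures, orbits, and the attractor}
Let $\mathscr S$ be the set of stationary measures and $\mathscr O$ the set of $\nu$ with $\nu_T=\nu$ for some $T>0$. Let $\mathscr A$ be the set of all weak accumulation points, as $t\to\infty$, of trajectories $(\nu_t)_{t\geq0}$. Then $\mathscr S\subset\mathscr O\subset\mathscr A$. We write $\mathscr S_\theta$ and $\mathscr O_\theta$ for the translation-invariant elements of $\mathscr S$ and $\mathscr O$, and $\mathscr A_\theta$ for the accumulation points of trajectories with a translation-invariant initial law.

\subsection{Main results}
Given $N\in\N$, a \emph{block} is a cube $Nz+\{0,\dots,N-1\}^d$ with $z\in\Z^d$. A \emph{block set} is a finite, possibly empty, union of blocks. Our first condition on a measure $\mu$ is the following.
\begin{itemize}
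\item[\textbf{(LS)}] There are $p>0$, $N\in\N$ and $\CLS\in(0,\infty)$ with two properties. First, $\mu(\eta_\Lambda)\ge p\,\mu(\eta_{\Lambda\setminus\{x\}})$ for all $\eta$ and all $x\in\Lambda\Subset\Z^d$. Second, for every block set $\Lambda$ and every $\eta$, the measure $\rho=\mu(\cdot\,|\,\eta_\Lambda)$ satisfies
\begin{equation}\label{eq:LS}
\Ent_\rho(g^2)\le\CLS\sum_{x\notin\Lambda}\sum_j\rho\big((\nabla_{x,j}g)^2\big)\qquad\text{for all local }g .
\end{equation}
\end{itemize}

\begin{theorem}\label{thm:ergodic}
Let $d\ge1$. Assume \textup{(R1)--(R3)} and \textup{(R4$'$)}, and suppose that some $\mu\in\mathscr S$ satisfies \textup{(LS)}. Then for every $0<\lambda<\cc/\CLS$ there is $C<\infty$ such that
\[
h_\Lambda(\nu P_t|\mu)\le C\abs\Lambda e^{-\lambda t}\qquad\text{for all }\nu\in\calM_1(\Omega),\ \Lambda\Subset\Z^d,\ t\ge0 .
\]
In particular, $\mathscr A=\mathscr O=\mathscr S=\{\mu\}$.
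\end{theorem}

By Pinsker's inequality, the total variation distance on $\calF_\Lambda$ is at most $(C\abs\Lambda)^{1/2}e^{-\lambda t/2}$. The convergence is exponential however slowly the tails of $J$ decay, since $J$ only affects the prefactor.

\begin{corollary}\label{cor:product}
Let $d\ge1$ and assume \textup{(R1)--(R3)} and \textup{(R4$'$)}. If a product measure $\mu$ is stationary, then the conclusion of Theorem~\ref{thm:ergodic} holds for every $0<\lambda<\cc$.
\end{corollary}

For further examples, let $\mu$ be the unique Gibbs measure of a uniformly absolutely summable potential. Suppose that the finite-volume Gibbs measures in block sets satisfy a logarithmic Sobolev inequality, with a constant that depends neither on the set nor on the boundary condition. Applying it in $V\setminus\Lambda$ and letting $V\uparrow\Z^d$ gives (LS). Such uniform inequalities are known in the following cases.
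\begin{itemize}
\item Translation-invariant finite-range potentials that are strongly mixing on unions of large cubes \cite{SZ92,MO94}, see also \cite{CP21}. This covers all temperatures in $d=1$, the whole weak mixing regime in $d=2$ \cite{MOS94}, and high temperatures in any $d$.
\item The nearest-neighbour ferromagnetic Ising model at every $\beta<\beta_c$, in every dimension \cite{BD24}.
\end{itemize}

The second theorem allows phase transitions. For $d\in\{1,2\}$, call $K\colon\Z^d\to[0,\infty)$ \emph{short-range} if
\begin{equation}\label{eq:short}
\sum_zK(z)\min(\abs z,r)^2=O(r^{2-d}\log r)\qquad\text{as }r\to\infty .
\end{equation}
This holds if $K(z)=O(\abs z^{-2d})$, and also if $\sum_z\abs z^dK(z)<\infty$. We use one more condition on the rates and one on the measure.
\begin{itemize}
\item[\textbf{(R5)}] The function $z\mapsto J(z)^2$ is short-range.
\item[\textbf{(G)}] The conditional probabilities $\mu(\eta_x=j\,|\,\calF_{\Z^d\setminus\{x\}})$ have continuous versions $\gamma_x(\eta,j)$, which do not depend on $\eta_x$ and are bounded below by a constant $p>0$. Moreover, $I(z)=\sup_{y-x=\pm z}\sum_j\delta_y\gamma_x(\cdot,j)$ is short-range.
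\end{itemize}
Because of the square, (R5) is mild. It follows from (R4), and it holds whenever $J(z)=O(\abs z^{-\alpha})$ with $\alpha>d$. Condition (G) holds, at any temperature, for all Gibbs measures of bounded finite-range potentials and of pair potentials of order $\abs{x-y}^{-2d}$. We write $\mathscr G(\gamma)$ for the set of measures with single-site conditional probabilities $(\gamma_x)_x$, and $\mathscr G_\theta(\gamma)$ for its translation-invariant elements.

\begin{theorem}\label{thm:MW}
Let $d\in\{1,2\}$. Assume \textup{(R1)--(R3)}, \textup{(R4$'$)} and \textup{(R5)}, and suppose that some $\mu\in\mathscr S$ satisfies \textup{(G)}. Then the following hold.
\begin{enumerate}[\upshape (i)]
\item $\mathscr G(\gamma)\subset\mathscr S$.
\item For every $\nu\in\mathscr O$ and every local function $g$,
\[
\lim_{n\to\infty}\ \sup_{z\in\Z^d}\ \frac1{\abs{\Lambda_n}}\sum_{x\in z+\Lambda_n}\ \sup_{t\ge0}\abs{\nu_t(g_x)-\nu(g_x)}=0 .
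\]
\item If all $\nu_t$, $t\ge0$, are invariant under a subgroup $\Gamma\subset\Z^d$ of finite index, then every accumulation point of $\nu_t$ as $t\to\infty$ is stationary. In particular, if such a trajectory is time-periodic, then it is constant.
\end{enumerate}
\end{theorem}

For translation-invariant systems this has the following consequences. The second one makes no assumption on the stationary measures.

\begin{corollary}\label{cor:TI}
Let $d\in\{1,2\}$, and let the rates be translation-invariant and satisfy \textup{(R1)--(R3)}, \textup{(R4$'$)} and \textup{(R5)}.
\begin{enumerate}[\upshape (a)]
\item If some $\mu\in\mathscr S$ satisfies \textup{(G)} with translation-invariant $\gamma$, then
\[
\mathscr A_\theta=\mathscr O_\theta=\mathscr S_\theta=\mathscr G_\theta(\gamma).
\]
\item If $\nu\in\mathscr O_\theta\setminus\mathscr S$, then $\nu_t$ violates \textup{(G)} for almost every $t$.
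\end{enumerate}
\end{corollary}

\section{Outlook}\label{sec:outlook}

\subsection{The range of the Gibbs potential}
The hypotheses of Theorem~\ref{thm:MW} fit the known examples of periodic orbits, all of which move inside a set of Gibbs measures. The examples of \cite{JK14} need $d\ge3$. Those of \cite{JK25b} are discretised XY models with couplings $\abs{x-y}^{-\alpha}$ for $d<\alpha<2d$, whereas (G) allows every $\alpha\ge2d$.

\subsection{What remains of the conjecture in $d=1,2$}
We do not prove the full conjecture, and two cases remain. The first is that of systems with no stationary measure satisfying (G). Corollary~\ref{cor:TI}(b) restricts their orbits but does not exclude them. The second arises when (G) holds and (LS) fails. There, Theorem~\ref{thm:MW} does not exclude an inhomogeneous orbit whose oscillation has spatial average zero, for instance one localised near a defect.

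\section{Proof strategy}\label{sec:strategy}

Both proofs start from a bound of the entropy derivative by the flux minus the dissipation (Lemma~\ref{lem:loss}). It is a variant of the estimates in \cite{Ram02} and \cite[Lemma~5.2]{Kop26}.

\subsection{A closed hierarchy of entropy inequalities}
For reversible finite-range dynamics, the classical route from a logarithmic Sobolev inequality to ergodicity combines hypercontractivity with a finite speed of propagation \cite{SZ92}. The bootstrap in \cite{MT26} also uses a finite speed of propagation. This is not available under (R4$'$).

We bound the flux into $\Lambda$ by the additional entropy contained in larger sets. The idea of closing a hierarchy of marginal entropies with a transport inequality comes from Lacker's work on mean-field diffusions \cite{Lac23}, and it is combined with a logarithmic Sobolev inequality in \cite{LL23}. What allows us to reach all summable interactions is the following choice of the larger sets, together with a weight adapted to it. For a non-empty block set $\Lambda$ put
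\[
b(y)=\sum_{x\in\Lambda}J(y-x).
\]
Let $\Lambda^{(k)}$ be the union of $\Lambda$ and all blocks that contain a site $y$ with $b(y)>2^{-k}M$. Since $b$ is summable and $b\le M$, these are block sets, they increase with $k$, and $\Lambda^{(0)}=\Lambda$.

\begin{proposition}[Entropy hierarchy]\label{prop:hierarchy}
In the setting of Theorem~\ref{thm:ergodic}, let $0<\kappa<\cc/\CLS$. There is $D\in(0,\infty)$ such that for all $\nu$, all non-empty block sets $\Lambda$ and all $t>0$,
\[
\frac d{dt}h_\Lambda(\nu_t|\mu)\le-\kappa h_\Lambda(\nu_t|\mu)+D\sum_{k\ge1}2^{-k}\big[h_{\Lambda^{(k)}}(\nu_t|\mu)-h_\Lambda(\nu_t|\mu)\big].
\]
\end{proposition}

The constant $D$ may be much larger than $\kappa$. This does no harm, because the enlargements barely increase the volume on average once the sets have been thickened.

\begin{proposition}[An almost invariant weight]\label{prop:weight}
For every $\varepsilon>0$ there is $\ell\in\N$ such that $m(\Lambda)=\abs{\Lambda+\{0,\dots,\ell-1\}^d}$ satisfies
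\[
\sum_{k\ge1}2^{-k}m(\Lambda^{(k)})\le(1+\varepsilon)m(\Lambda)
\]
for all non-empty block sets $\Lambda$.
\end{proposition}

\subsection{A Mermin--Wagner estimate for time translations}
Under (G), define
\[
E_xg(\eta)=\sum_j\gamma_x(\eta,j)g(\eta^{x,j}),\qquad Q_x=\mathrm{Id}-E_x,\qquad
\beta_x(\rho)=\sup_{\norm g\le1}\abs{\rho(Q_xg)},
\]
where the supremum runs over continuous $g$. Thus $\rho\in\mathscr G(\gamma)$ if and only if all $\beta_x(\rho)$ vanish. The next proposition says that a measure which is almost Gibbs in a large region moves slowly at its centre.

\begin{proposition}[Mermin--Wagner estimate]\label{prop:MW}
In the setting of Theorem~\ref{thm:MW}, let $g$ be local and $\varepsilon>0$. There are $B\Subset\Z^d$ and $C_\varepsilon<\infty$ such that for all $\rho\in\calM_1(\Omega)$ and $z\in\Z^d$,
\[
\abs{\rho(\LL g_z)}\le\varepsilon+C_\varepsilon\sum_{x\in z+B}\beta_x(\rho)^2 .
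\]
\end{proposition}

The proof lets time run at a slowly varying speed $\varphi(x)$, that is, it considers $\sum_x\varphi(x)\LL_x$. This plays the role of the slowly varying rotation in the Mermin--Wagner theorem \cite{MW66}. As in the equilibrium theory \cite{BPK82}, condition \eqref{eq:short} enters through the recurrence of an associated random walk. The role of the symmetry of the Hamiltonian is played by a cancellation between the rates and their time reversal, which goes back to K\"unsch \cite{Kun84} and is also used in \cite{JK23}.

\section{Proof of exponential ergodicity}\label{sec:ergodic}

\subsection{The finite-volume relative entropy loss}
We allow the reference measure to evolve as well, since this is needed for Corollary~\ref{cor:TI}(b).

\begin{lemma}\label{lem:loss}
Let $\nu,\mu\in\calM_1(\Omega)$ and $t>0$. Then $\nu_t$ and $\mu_t$ charge all cylinders, and for all $\Lambda\Subset\Z^d$ and $s\in(0,1)$,
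\[
\frac d{dt}h_\Lambda(\nu_t|\mu_t)\le-(1-s)\cc\sum_{x\in\Lambda}\alpha_\Lambda(x,\nu_t|\mu_t)+\frac1{s\cc}\Phi_\Lambda(\nu_t|\mu_t).
\]
\end{lemma}

\begin{proof}
Cylinder probabilities are continuously differentiable in time, and
\[
\frac d{dt}\nu_t(\eta_\Lambda)\ge-\bar\cc\abs\Lambda\nu_t(\eta_\Lambda)+\cc\sum_{x\in\Lambda}\sum_{j\ne\eta_x}\nu_t(\eta^{x,j}_\Lambda).
\]
So a pattern charged at time zero is charged at all times. A pattern is also charged at all positive times if this holds for a pattern that differs from it at one site. The first claim follows.

Let $f(\eta)=\nu_t(\eta_\Lambda)/\mu_t(\eta_\Lambda)$. Differentiating the finite sum that defines $h_\Lambda$ gives
\[
\frac d{dt}h_\Lambda(\nu_t|\mu_t)=\nu_t(\LL\log f)-\mu_t(\LL f).
\]
Let $c^\nu_{x,j}$ and $c^\mu_{x,j}$ be the conditional expectations of $c_x(\cdot,j)$ given $\calF_\Lambda$ under $\nu_t$ and $\mu_t$. Writing $\nabla=\nabla_{x,j}$, we have
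\[
f\,\nabla\log f\le2\sqrt f\,\nabla\sqrt f,\qquad \nabla f=(\nabla\sqrt f)^2+2\sqrt f\,\nabla\sqrt f,
\]
where the inequality follows from $\log u\le2(\sqrt u-1)$. The derivative is therefore at most
\[
\sum_{x\in\Lambda}\sum_j\mu_t\Big(-c^\mu_{x,j}(\nabla\sqrt f)^2+2(c^\nu_{x,j}-c^\mu_{x,j})\sqrt f\,\nabla\sqrt f\Big).
\]
In the first term, $c^\mu_{x,j}\ge\cc$ wherever $\nabla\sqrt f\ne0$. The second term is at most $s\cc(\nabla\sqrt f)^2+(s\cc)^{-1}(c^\nu_{x,j}-c^\mu_{x,j})^2f$.
\end{proof}

\subsection{Bounding the flux by entropy increments}
In this subsection $\mu$ satisfies (LS) and $\nu$ charges all cylinders. We abbreviate $h_\Lambda=h_\Lambda(\nu|\mu)$ and $A=\CLS/p$. The first lemma is Herbst's argument \cite[Section~5.1]{Led01} followed by the entropy inequality.

\begin{lemma}\label{lem:transport}
Let $\Delta\subset\Delta'$ be block sets, $G\in D(\Omega)$ and $\tau>0$. Let $G^\eta$ be $G$ with the spins in $\Delta$ frozen to $\eta_\Delta$, and put $v(\eta)=\sum_{y\notin\Delta}(\delta_yG^\eta)^2$. Then
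\[
\nu\big(\mu(G|\calF_{\Delta'})-\mu(G|\calF_\Delta)\big)\le\frac{h_{\Delta'}-h_\Delta}\tau+\frac{A\tau}2\,\nu(v).
\]
\end{lemma}

\begin{proof}
Fix $\eta$ and let $\rho=\mu(\cdot\,|\,\eta_\Delta)$. The first part of (LS) gives $q\le1/p$. It also gives $\sum_j\int u(\omega^{y,j})\rho(d\omega)\le p^{-1}\rho(u)$ for local $u\ge0$ and $y\notin\Delta$. We apply \eqref{eq:LS} to $e^{\tau g/2}$ for local $g$ and use $(e^{r/2}-e^{r'/2})^2\le\frac14(r-r')^2(e^r+e^{r'})$. This yields
\[
\Ent_\rho(e^{\tau g})\le\frac{A\tau^2}2\,\rho(e^{\tau g})\sum_{y\notin\Delta}(\delta_yg)^2 .
\]
The derivative of $\tau^{-1}\log\rho(e^{\tau g})$ is $\Ent_\rho(e^{\tau g})/(\tau^2\rho(e^{\tau g}))$, and its limit at $\tau=0$ is $\rho(g)$. Hence
\[
\log\rho\big(e^{\tau(g-\rho(g))}\big)\le\frac{A\tau^2}2\sum_{y\notin\Delta}(\delta_yg)^2 .
\]
This extends to $g=G^\eta$, because freezing the spins outside a large box approximates $G^\eta$ uniformly and does not increase any $\delta_y$.

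Put $G'=\mu(G|\calF_{\Delta'})$. By Jensen's inequality, $\log\rho(e^{\tau(G'-\rho(G))})\le A\tau^2v(\eta)/2$. The entropy inequality on $\calF_{\Delta'}$ now gives
\[
\nu(G'\,|\,\eta_\Delta)-\rho(G)\le\frac{H(\eta)}\tau+\frac{A\tau}2v(\eta),
\]
where $H(\eta)$ is the relative entropy of $\nu(\cdot\,|\,\eta_\Delta)$ with respect to $\rho$ on $\calF_{\Delta'}$. Integrate against $\nu$ and use the chain rule $\nu(H)=h_{\Delta'}-h_\Delta$.
\end{proof}

\begin{lemma}\label{lem:flux}
For every non-empty block set $\Lambda$,
\[
\Phi_\Lambda(\nu|\mu)\le4AM^2\sum_{k\ge1}2^{-k}\big(h_{\Lambda^{(k)}}-h_\Lambda\big).
\]
\end{lemma}

\begin{proof}
Write $\Phi=\Phi_\Lambda(\nu|\mu)$. With the $\calF_\Lambda$-measurable functions $a_{x,j}$ from \eqref{eq:fluxdef}, put
\[
\abs{a_x}^2=\sum_ja_{x,j}^2,\qquad G=\sum_{x\in\Lambda}\sum_ja_{x,j}\,c_x(\cdot,j),\qquad G_k=\mu(G|\calF_{\Lambda^{(k)}}).
\]
Conditioning on $\calF_\Lambda$ shows that $\nu(G-G_0)=\Phi$. For $y\notin\Lambda$ we have $\delta_yG\le\bar\cc\,b(y)$. Since $b$ is summable and $b\le2^{-k}M$ outside $\Lambda^{(k)}$, \eqref{eq:osc} shows that $G_k\to G$ uniformly. Thus
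\begin{equation}\label{eq:telescope}
\Phi=\sum_{k\ge0}\nu(G_{k+1}-G_k).
\end{equation}

Freeze the spins in $\Lambda^{(k)}$ to those of $\eta$, and let $y\notin\Lambda^{(k)}$. The Cauchy--Schwarz inequality gives
\[
(\delta_yG^\eta)^2\le\Big(\sum_{x\in\Lambda}\abs{a_x(\eta)}J(y-x)\Big)^2\le b(y)\,\sigma_y(\eta),
\qquad \sigma_y:=\sum_{x\in\Lambda}\abs{a_x}^2J(y-x).
\]
Note that $\sum_y\nu(\sigma_y)\le M\Phi$. Apply Lemma~\ref{lem:transport} to the $k$-th term of \eqref{eq:telescope}, with parameter $2^k\tau$. We obtain
\[
\Phi\le\frac1\tau\sum_{k\ge0}2^{-k}\big(h_{\Lambda^{(k+1)}}-h_{\Lambda^{(k)}}\big)
+\frac{A\tau}2\sum_y\nu(\sigma_y)\sum_{k\ge0\colon y\notin\Lambda^{(k)}}2^kb(y).
\]
Every term of the innermost sum is at most $M$, and the terms form a geometric progression of ratio two. That sum is therefore at most $2M$, and the second summand is at most $A\tau M^2\Phi$. The choice $\tau=(2AM^2)^{-1}$ gives
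\[
\Phi\le4AM^2\sum_{k\ge0}2^{-k}\big(h_{\Lambda^{(k+1)}}-h_{\Lambda^{(k)}}\big).
\]
Finally, insert $2^{-k}=\sum_{l>k}2^{-l}$ and exchange the two sums, whose terms are non-negative.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hierarchy}]
Inequality \eqref{eq:LS} for the empty block set, applied to $\sqrt f$, reads $h_\Lambda(\nu_t|\mu)\le\CLS\sum_{x\in\Lambda}\alpha_\Lambda(x,\nu_t|\mu)$. Choose $s\in(0,1)$ with $(1-s)\cc/\CLS=\kappa$. Lemmas~\ref{lem:loss} and~\ref{lem:flux} then give the claim with $D=4AM^2/(s\cc)$.
\end{proof}

\subsection{Construction of the weight}

\begin{proof}[Proof of Proposition~\ref{prop:weight}]
Let $R=\{0,\dots,\ell-1\}^d$ and $\bar\Lambda=\Lambda+R$. Every line parallel to a coordinate axis meets $\bar\Lambda$ in intervals of at least $\ell$ sites. Hence $\abs{(\bar\Lambda+e)\setminus\bar\Lambda}\le\abs{\bar\Lambda}/\ell$ for every unit vector $e$. Since $z\mapsto\abs{(\bar\Lambda+z)\setminus\bar\Lambda}$ is subadditive,
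\begin{equation}\label{eq:folner}
\abs{(\bar\Lambda+z)\setminus\bar\Lambda}\le m(\Lambda)\min(1,\abs z_1/\ell).
\end{equation}

Let $\tilde J(z)=\max_{\abs v_\infty<N}J(z-v)$, which is summable, and let $\bar b(y)=\sum_{x\in\bar\Lambda}\tilde J(y-x)$. Any $y\in(\Lambda^{(k)}+R)\setminus\bar\Lambda$ can be written as $y=y'+v+r$ with $b(y')>2^{-k}M$, $\abs v_\infty<N$ and $r\in R$. For such $y$,
\[
\bar b(y)\ge\sum_{x\in\Lambda}\tilde J(y-x-r)\ge b(y')>2^{-k}M .
\]
Together with \eqref{eq:folner}, this gives
\begin{align*}
\sum_{k\ge1}2^{-k}\big(m(\Lambda^{(k)})-m(\Lambda)\big)
&\le\sum_{y\notin\bar\Lambda}\ \sum_{k\geq1\colon2^{-k}<\bar b(y)/M}2^{-k}
\le\frac2M\sum_{y\notin\bar\Lambda}\bar b(y)\\
&=\frac2M\sum_z\tilde J(z)\abs{(\bar\Lambda+z)\setminus\bar\Lambda}\\
&\le m(\Lambda)\,\frac2M\sum_z\tilde J(z)\min(1,\abs z_1/\ell).
\end{align*}
The last sum does not depend on $\Lambda$, and it tends to zero as $\ell\to\infty$ by dominated convergence.
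\end{proof}

\subsection{Solving the hierarchy}

\begin{proof}[Proof of Theorem~\ref{thm:ergodic}]
Choose $\kappa\in(\lambda,\cc/\CLS)$. Take $D$ from Proposition~\ref{prop:hierarchy}, and take $\ell$ and $m$ from Proposition~\ref{prop:weight} with $\varepsilon=(\kappa-\lambda)/D$. Define
\[
u(t)=\sup_\Lambda\frac{h_\Lambda(\nu_t|\mu)}{m(\Lambda)},
\]
where $\Lambda$ runs over the non-empty block sets. As a countable supremum of continuous functions, $u$ is measurable. Since $\mu(\eta_\Lambda)\ge p^{\abs\Lambda}$, we have $u\le\log(1/p)$. The two propositions give, for $t>0$,
\[
\frac d{dt}h_\Lambda(\nu_t|\mu)\le-(\kappa+D)h_\Lambda(\nu_t|\mu)+D(1+\varepsilon)m(\Lambda)u(t).
\]
Integrate, divide by $m(\Lambda)$ and take the supremum over $\Lambda$. The function $U(t)=e^{(\kappa+D)t}u(t)$ then satisfies
\[
U(t)\le u(0)+D(1+\varepsilon)\int_0^tU(r)\,dr .
\]
Gronwall's lemma yields $u(t)\le u(0)e^{-(\kappa-D\varepsilon)t}\le\log(1/p)e^{-\lambda t}$.

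An arbitrary $\Lambda\Subset\Z^d$ lies in a block set $\Lambda'$ with $m(\Lambda')\le(\ell N)^d\abs\Lambda$. Since $h_\Lambda\le h_{\Lambda'}$, the estimate holds with $C=(\ell N)^d\log(1/p)$. It implies that $\nu_t\to\mu$ weakly for every $\nu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:product}]
We check (LS) with $N=1$ and $\CLS=1$. Let $\pi$ be the marginal of $\mu$ at $x$. By stationarity,
\[
0=\mu(\LL\mathbf 1_{\{\eta_x=j\}})\ge\cc(1-\pi_j)-\bar\cc\,\pi_j ,
\]
so $\pi_j\ge p:=\cc/(\cc+\bar\cc)$.

Let $g$ be a function on $\{1,\dots,q\}$ with $\pi(g^2)=1$. For $i\ne j$, the Cauchy--Schwarz inequality gives $(g(i)+g(j))^2\le\pi_i^{-1}+\pi_j^{-1}$. Using $\log u\le u-1$, we find
\[
\Ent_\pi(g^2)\le\pi(g^4)-1=\frac12\sum_{i,j}\pi_i\pi_j\big(g(i)^2-g(j)^2\big)^2\le\sum_{i,j}\pi_i\big(g(j)-g(i)\big)^2 .
\]
The measures $\mu(\cdot\,|\,\eta_\Lambda)$ are product measures, so \eqref{eq:LS} follows from the tensorisation of entropy \cite[Chapter~5]{Led01}.
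\end{proof}

\section{Proof of the Mermin--Wagner theorem for time translations}\label{sec:MW}

From now on $d\in\{1,2\}$. In the first two subsections we work under the assumptions of Theorem~\ref{thm:MW}. There, $C$ denotes constants that depend only on $q$, $p$ and $\bar\cc$, and
\[
K(z)=J(z)^2+I(z)+\mathbf 1_{\{\abs z=1\}} .
\]
The function $K$ is symmetric and short-range, and in particular summable.

\subsection{Properties of the time-reversed rates}
The total rate at $x$ of the time-reversed dynamics exceeds that of the original dynamics by
\[
w_x(\eta)=\sum_{j\ne\eta_x}\Big[c_x(\eta^{x,j},\eta_x)\frac{\gamma_x(\eta,j)}{\gamma_x(\eta,\eta_x)}-c_x(\eta,j)\Big].
\]
These functions are continuous, and they satisfy
\begin{equation}\label{eq:wbounds}
\norm{w_x}\le C,\qquad\delta_yw_x\le C(J+I)(y-x)\quad\text{for }y\ne x .
\end{equation}

\begin{lemma}\label{lem:w}
The following hold everywhere on $\Omega$.
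\begin{enumerate}[\upshape (a)]
\item $E_x(\LL_xg)=E_x(w_xg)$ for every function $g$. In particular, $E_xw_x=0$.
\item $\sum_yQ_xw_y=0$ for every $x$, and the series converges uniformly.
\item $\abs{E_xE_y(w_xw_y)}\le CK(x-y)$ for $x\ne y$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Ad (a).} We have
\[
E_x(\LL_xg)(\eta)=\sum_{i\ne j}\gamma_x(\eta,i)\,c_x(\eta^{x,i},j)\big[g(\eta^{x,j})-g(\eta^{x,i})\big].
\]
The coefficient of $g(\eta^{x,i})$ in this sum is $\gamma_x(\eta,i)w_x(\eta^{x,i})$.

\textit{Ad (b).} The series converges uniformly by \eqref{eq:wbounds}, since $\norm{Q_xw_y}\le\delta_xw_y$. Let $g$ be local, so that $Q_xg\in D(\Omega)$. Each $E_y$ is a conditional expectation under $\mu$, so it preserves $\mu$ and is self-adjoint in $L^2(\mu)$. Stationarity and (a) give
\[
0=\mu(\LL Q_xg)=\sum_y\mu(w_y\,Q_xg)=\mu\Big(g\sum_yQ_xw_y\Big).
\]
The continuous function $\sum_yQ_xw_y$ thus vanishes $\mu$-almost surely. By (G), $\mu$ charges all cylinders, so the function vanishes everywhere.

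\textit{Ad (c).} Fix $\eta$. Let $X(i,j)$ and $Y(i,j)$ be the values of $w_x$ and $w_y$ after the spins of $\eta$ at $x$ and $y$ have been set to $i$ and $j$. Let $\langle\cdot\rangle$ be the average over $(i,j)$ with the product weights $\gamma_x(\eta,i)\gamma_y(\eta,j)$. The operator $E_xE_y$ uses the weights $\gamma_x(\eta,i)\gamma_y(\eta^{x,i},j)$ instead, so
\[
\abs{E_xE_y(w_xw_y)(\eta)-\langle XY\rangle}\le CI(x-y).
\]
Put $X_0(i)=X(i,\eta_y)$ and $Y_0(j)=Y(\eta_x,j)$, and decompose
\[
\langle XY\rangle=\langle(X-X_0)(Y-Y_0)\rangle+\langle X_0Y\rangle+\langle XY_0\rangle-\langle X_0Y_0\rangle .
\]
The first term is bounded in absolute value by $\delta_yw_x\,\delta_xw_y$. This is at most $CK(x-y)$ by \eqref{eq:wbounds} and $I\le q$. For each $i$ we have $E_yw_y(\eta^{x,i})=0$, and hence $\abs{\sum_j\gamma_y(\eta,j)Y(i,j)}\le CI(x-y)$. This bounds the second term by $CI(x-y)$, and the third is treated symmetrically. Finally, $\langle X_0Y_0\rangle=E_xw_x(\eta)\,E_yw_y(\eta)=0$.
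\end{proof}

\subsection{A slowly varying time change}
For $\varphi\in\ell^2(\Z^d)$ let
\[
\calE(\varphi)=\sum_{x,y}K(x-y)\big(\varphi(x)-\varphi(y)\big)^2 .
\]
The next lemma is the standard Fourier criterion for recurrence.

\begin{lemma}\label{lem:cutoff}
For all $\Delta\Subset\Z^d$ and $\zeta>0$ there is a finitely supported $\varphi\colon\Z^d\to[0,1]$ with $\varphi=1$ on $\Delta$ and $\calE(\varphi)\le\zeta$.
\end{lemma}

\begin{proof}
Let $\psi(k)=\sum_zK(z)(1-\cos(k\cdot z))$, and let $dk$ be normalised Lebesgue measure on $[-\pi,\pi]^d$. By \eqref{eq:short} with $r=1/\abs k$, we have $\psi(k)=O(\abs k^d\log(1/\abs k))$ as $k\to0$. Hence $Z_s=\int(s+\psi)^{-1}dk$ tends to infinity as $s\downarrow0$. Define
\[
\varphi_s(x)=\frac1{Z_s}\int\frac{\cos(k\cdot x)}{s+\psi(k)}\,dk .
\]
Then $\varphi_s\in\ell^2$ and $\varphi_s(0)=1$. By Parseval's identity,
\[
\calE(\varphi_s)=\frac2{Z_s^2}\int\frac{\psi}{(s+\psi)^2}\,dk\le\frac2{Z_s}.
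\]
Since $K\ge1$ on unit vectors, it follows that $\varphi_s\to1$ pointwise. The form $\calE$ is continuous on $\ell^2$. Restricting $\varphi_s$ to a large box, for small $s$, therefore gives a finitely supported $\tilde\varphi$ with $\tilde\varphi\ge1/2$ on $\Delta$ and $\calE(\tilde\varphi)\le\zeta/4$. Take $\varphi=\min(1,\max(0,2\tilde\varphi))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:MW}]
We may assume that $\norm g\le1$. Let $g$ be $\calF_\Delta$-measurable, let $\zeta>0$, and take $\varphi$ from Lemma~\ref{lem:cutoff}. Choose a finite set $B\supset\operatorname{supp}\varphi$ so large that
\[
\sum_{x\in\operatorname{supp}\varphi}\ \sum_{y\notin B}(J+I)(x-y)\le\zeta .
\]
We treat $z=0$. For other $z$ one translates $\varphi$ and $B$, which changes none of the bounds below. Put
\[
V=\sum_x\varphi(x)w_x,\qquad W=\sum_{y\in B}w_y,\qquad\beta=\sum_{x\in B}\beta_x(\rho).
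\]

Since $\varphi=1$ on $\Delta$, we have $\LL g=\sum_x\varphi(x)\LL_xg$. By Lemma~\ref{lem:w}(a), $\LL_xg-w_xg=Q_x(\LL_xg-w_xg)$. Therefore
\begin{equation}\label{eq:speed}
\abs{\rho(\LL g)}\le\abs{\rho(Vg)}+C\beta\le\rho(V^2)^{1/2}+C\beta .
\end{equation}
To estimate $\rho(V^2)$ we use the algebraic identity
\begin{equation}\label{eq:square}
V^2=\sum_{x\in B}\varphi(x)^2w_xW-\frac12\sum_{x,y\in B}\big(\varphi(x)-\varphi(y)\big)^2w_xw_y .
\end{equation}
The function $E_xW$ does not depend on $\eta_x$, and $E_xw_x=0$. Together with Lemma~\ref{lem:w}(b), this gives
\[
E_x(w_xW)=E_x(w_xQ_xW)=-\sum_{y\notin B}E_x(w_xQ_xw_y).
\]
Hence, for $x\in B$,
\[
\abs{\rho(w_xW)}\le C\sum_{y\notin B}(J+I)(x-y)+C\abs B\beta_x(\rho).
\]
Since $\mathrm{Id}-E_xE_y=Q_y+Q_xE_y$, Lemma~\ref{lem:w}(c) gives, for $x\ne y$,
\[
\abs{\rho(w_xw_y)}\le CK(x-y)+C\big(\beta_x(\rho)+\beta_y(\rho)\big).
\]
Inserting both bounds into \eqref{eq:square} yields $\rho(V^2)\le C\zeta+C\abs B\beta$. By \eqref{eq:speed},
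\[
\abs{\rho(\LL g)}\le C\sqrt\zeta+C\sqrt{\abs B\beta}+C\beta .
\]
Choose $\zeta$ so that $C\sqrt\zeta\le\varepsilon/2$, which fixes $B$. By Young's inequality, the other two terms add up to at most $\varepsilon/2+C'\beta^2$, where $C'$ does not depend on $\rho$. Finally, $\beta^2\le\abs B\sum_{x\in B}\beta_x(\rho)^2$.
\end{proof}

\subsection{The averaged dissipation}
Write $\bar\alpha_\Lambda(\nu|\mu)=\abs\Lambda^{-1}\sum_{x\in\Lambda}\alpha_\Lambda(x,\nu|\mu)$. For summable $H\ge0$, dominated convergence gives
\[
r_n(H):=\frac1{\abs{\Lambda_n}}\sum_{x\in\Lambda_n}\sum_{y\notin\Lambda_n}H(y-x)\longrightarrow0\qquad\text{as }n\to\infty .
\]
In the next two lemmas, $\mu$ need not be stationary.

\begin{lemma}\label{lem:average}
Suppose that $\mu$ charges all cylinders, and let $\Lambda$ be a translate of $\Lambda_n$. For all $\nu$ and $T>0$,
\[
\int_0^T\bar\alpha_\Lambda(\nu_t|\mu_t)\,dt\le\frac2\cc\,\frac{h_\Lambda(\nu|\mu)-h_\Lambda(\nu_T|\mu_T)}{\abs\Lambda}+\frac{4MT}{\cc^2}\,r_n(J).
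\]
\end{lemma}

\begin{proof}
By \eqref{eq:osc}, $\sum_j\abs{a_{x,j}}\le\sum_{y\notin\Lambda}J(y-x)\le M$. Hence $\Phi_\Lambda\le M\abs\Lambda r_n(J)$. Now integrate Lemma~\ref{lem:loss} with $s=1/2$.
\end{proof}

The first part of the next lemma is the analogue of \cite[Lemma~5.5]{Kop26}. The second is a form of the argument of \cite{Kun84,JK23}.

\begin{lemma}\label{lem:beta}
Suppose that $\mu$ satisfies \textup{(G)}. For $\nu\in\calM_1(\Omega)$ and $\Lambda\Subset\Z^d$, let $\nu^\Lambda=f\mu$ with $f(\eta)=\nu(\eta_\Lambda)/\mu(\eta_\Lambda)$.
\begin{enumerate}[\upshape (a)]
\item The measure $\nu^\Lambda$ agrees with $\nu$ on $\calF_\Lambda$, and $\beta_x(\nu^\Lambda)^2\le4\alpha_\Lambda(x,\nu|\mu)$ for $x\in\Lambda$.
\item If $\gamma$ and $\nu$ are translation-invariant and $\liminf_n\bar\alpha_{\Lambda_n}(\nu|\mu)=0$, then $\nu\in\mathscr G(\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
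\textit{Ad (a).} The first claim is clear. Since $\nu^\Lambda(Q_xg)=\mu(g\,Q_xf)$, we have
\[
\beta_x(\nu^\Lambda)\le\mu(\abs{Q_xf})\le\sum_j\mu\big(\gamma_x(\cdot,j)\abs{\nabla_{x,j}f}\big).
\]
Factor $\nabla_{x,j}f$ as a difference of squares and apply the Cauchy--Schwarz inequality. This gives
\[
\beta_x(\nu^\Lambda)^2\le\alpha_\Lambda(x,\nu|\mu)\,\big(2\mu(E_xf)+2\mu(f)\big)=4\alpha_\Lambda(x,\nu|\mu).
\]

\textit{Ad (b).} Let $g$ be local with $\norm g\le1$, and put $H(z)=\delta_z(Q_0g)$, which is summable. By translation invariance and \eqref{eq:osc},
\[
\abs{\nu(Q_0g)}=\abs{\nu(Q_xg_x)}\le\beta_x(\nu^{\Lambda_n})+\sum_{y\notin\Lambda_n}H(y-x).
\]
Averaging over $x\in\Lambda_n$ and using (a) gives $\abs{\nu(Q_0g)}\le2\bar\alpha_{\Lambda_n}(\nu|\mu)^{1/2}+r_n(H)$. Hence $\nu(Q_0g)=0$. Local functions are dense, so $\beta_0(\nu)=0$. The same then holds at every site.
\end{proof}

\subsection{Excluding periodic orbits}

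\begin{proof}[Proof of Theorem~\ref{thm:MW}]
\textit{Ad (i).} If $\rho\in\mathscr G(\gamma)$, then Proposition~\ref{prop:MW} gives $\rho(\LL g)=0$ for every local $g$. The local functions form a core, so $\rho\in\mathscr S$.

For the other two parts, fix a local function $g$, say $\calF_\Delta$-measurable, and $\varepsilon>0$. The function $H(z)=\sup_x\delta_{x+z}(\LL g_x)$ is bounded, and $H(z)\le2\norm g\sum_{v\in\Delta}J(z-v)$ for $z\notin\Delta$. So $H$ is summable. Let $\Lambda$ be a translate of $\Lambda_n$ and let $\nu$ be arbitrary. By \eqref{eq:osc} and Proposition~\ref{prop:MW} applied to $\nu^\Lambda$,
\[
\abs{\nu(\LL g_x)}\le\sum_{y\notin\Lambda}H(y-x)+\varepsilon+C_\varepsilon\sum_{y\in x+B}\beta_y(\nu^\Lambda)^2 .
\]
We use Lemma~\ref{lem:beta}(a) for $y\in\Lambda$ and the trivial bound $\beta_y\le2$ for $y\notin\Lambda$. Averaging over $x\in\Lambda$ gives
\begin{equation}\label{eq:key}
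\frac1{\abs\Lambda}\sum_{x\in\Lambda}\abs{\nu(\LL g_x)}\le\varepsilon+4C_\varepsilon\abs B\,\bar\alpha_\Lambda(\nu|\mu)+r_n(H+4C_\varepsilon\mathbf 1_B).
\end{equation}
The last term tends to zero, and it depends neither on $\nu$ nor on the position of $\Lambda$.

\textit{Ad (ii).} Let $\nu_T=\nu$. Then
\[
\sup_{t\ge0}\abs{\nu_t(g_x)-\nu(g_x)}\le\int_0^T\abs{\nu_t(\LL g_x)}\,dt .
\]
The entropy difference in Lemma~\ref{lem:average} vanishes. Integrating \eqref{eq:key} along the orbit therefore shows that the limit superior in (ii) is at most $\varepsilon T$. As $\varepsilon$ was arbitrary, the limit is zero.

\textit{Ad (iii).} Let $k$ be the index of $\Gamma$. For $x\in\Gamma$ we have $\nu_t(g_x)=\nu_t(g)$ for all $t$, and differentiating gives $\nu_t(\LL g_x)=\nu_t(\LL g)$. Keep only these $x$ in \eqref{eq:key}, apply Lemma~\ref{lem:average} with $h_\Lambda(\nu|\mu)\le\abs\Lambda\log(1/p)$, and let $n\to\infty$. We obtain
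\[
\int_0^T\Big(\frac{\abs{\nu_t(\LL g)}}k-\varepsilon\Big)_+dt\le\frac{8C_\varepsilon\abs B}\cc\log\frac1p\qquad\text{for every }T>0 .
\]
The integrand is uniformly continuous, because $\abs{\nu_{t+s}(\LL g)-\nu_t(\LL g)}\le\norm{P_s\LL g-\LL g}$. Being integrable on $[0,\infty)$, it tends to zero. As $\varepsilon$ was arbitrary, $\nu_t(\LL g)\to0$. Every accumulation point $\nu^*$ thus satisfies $\nu^*(\LL g)=0$ for all local $g$, and so it is stationary.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:TI}]
\textit{Ad (a).} Parts (i) and (iii) of Theorem~\ref{thm:MW} give
\[
\mathscr G_\theta(\gamma)\subset\mathscr S_\theta\subset\mathscr O_\theta\subset\mathscr A_\theta\subset\mathscr S_\theta .
\]
If $\nu\in\mathscr S_\theta$, then $\bar\alpha_{\Lambda_n}(\nu|\mu)\to0$ by Lemma~\ref{lem:average}. Hence $\nu\in\mathscr G_\theta(\gamma)$ by Lemma~\ref{lem:beta}(b).

\textit{Ad (b).} Let $\nu_T=\nu$, so that $\nu$ charges all cylinders by Lemma~\ref{lem:loss}. The time average $\bar\nu=T^{-1}\int_0^T\nu_t\,dt$ belongs to $\mathscr S_\theta$. We apply Lemma~\ref{lem:average} to $\bar\nu$, with the orbit as the reference trajectory, and get
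\[
\int_0^T\bar\alpha_{\Lambda_n}(\bar\nu|\nu_t)\,dt\longrightarrow0 .
\]
By Fatou's lemma, $\liminf_n\bar\alpha_{\Lambda_n}(\bar\nu|\nu_t)=0$ for almost every $t$.

Suppose that $\nu_t$ satisfies (G) for one such $t$, with kernels $\gamma$. These kernels are continuous and $\nu_t$ has full support, so they are unique and hence translation-invariant. Lemma~\ref{lem:beta}(b) gives $\bar\nu\in\mathscr G(\gamma)$. Thus $\bar\nu$ is a stationary measure that satisfies (G) with the same kernels. Theorem~\ref{thm:MW}(i) now shows that $\nu_t\in\mathscr G(\gamma)$ is stationary. By periodicity so is $\nu$, contrary to the assumption.
\end{proof}

\end{document}
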